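\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}

\title{Perpetual Scheduling on Matroids:\\ A Short Proof of the Height-2 Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits combinatorial bamboo garden trimming, in which bamboos grow at fixed rates and an independent set of them is cut every day. The main theorem of Mendoza-Cadena, Merino, Nielsen, and Schewior states that, on a matroid with normalized growth rates, all heights can be kept below $2$. We give a short, self-contained proof that uses no polyhedral theory. It consists of a double count, a deletion--contraction induction, and a parity count.

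The proof also closes a gap. The theorem concerns the height before the daily cut, whereas the original argument, which goes through discrepancy, bounds the height after the cut. We prove the theorem as stated. Separately, we derive the discrepancy bound directly from the augmentation property of matroids.
\end{abstract}

\section{Introduction}

A machine that needs regular service is never finished with: what matters is how long it waits between two visits. Bamboo garden trimming (BGT)~\cite{Gasieniec24} is a basic model of this situation. Each bamboo grows at its own rate, one bamboo per day is cut to the ground, and the garden is to be kept as low as possible forever.

Mendoza-Cadena, Merino, Nielsen, and Schewior~\cite{MMNS26} study \emph{combinatorial BGT} (CBGT), in which any member of a given family $\I$ of sets of bamboos may be cut on a single day. The vector $g$ of growth rates is normalized to be a convex combination of incidence vectors of such sets. Their main theorem says that the optimal guarantee of $2$ for BGT remains valid for every matroid.

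\subsection{Our Contribution}

We give a new proof of that theorem.

\begin{mainthm}
Every CBGT instance $(E,\I,g)$ in which $(E,\I)$ is a matroid has an infinite valid schedule $\pi$ with $h(\pi)<2$.
\end{mainthm}

The argument in~\cite{MMNS26} constructs a schedule of discrepancy less than $1$. It builds a transversal matroid for each bamboo, identifies its bases, places a point in its polytope by way of the bipartite matching polytope, and then applies the integrality of the matroid-intersection polytope~\cite{Edmonds70}. However, discrepancy less than $1$ only guarantees heights below $2$ \emph{after} each day's cut, while $h(\pi)$ is measured \emph{before} the cut. The schedule constructed in~\cite{MMNS26} can have $h(\pi)=15/7$ (Example~\ref{ex:gap}).

We work with the height requirement directly. It says that each bamboo $e$ is cut in every window of $a(e)=\lceil 2/g(e)\rceil-1$ consecutive days. The key observation is that \emph{every} inclusion-wise minimal way of meeting these windows cuts $e$ on at most a $g(e)$-fraction of the days. Indeed, each cut has a private window, and each day lies in at most two private windows. This is where the constant $2$ comes from. The observation is exactly the hypothesis of a Hall-type lemma for intervals, which we prove by a parity count. The whole proof has three lemmas in place of ten, and the only outside result it uses is K\H{o}nig's infinity lemma.

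The discrepancy bound is of interest in its own right, so we also give it a direct proof, by a single exchange argument. The two proofs are independent of each other. Table~\ref{tab:proofs} compares them with the original one.

\begin{table}[ht]
\centering\small
\begin{tabular}{llp{6cm}}
\toprule
proof & conclusion & outside results used\\
\midrule
\cite[Section 3]{MMNS26} & discrepancy $<1$, height after cuts $<2$ & matroid-intersection, matroid, and bipartite matching polytopes; transversal matroids\\[2pt]
Section~\ref{sec:height} & height before cuts $<2$ & K\H{o}nig's infinity lemma\\[2pt]
Section~\ref{sec:disc} & discrepancy $<1$, height after cuts $<2$ & none\\
\bottomrule
\end{tabular}
\caption{What each proof shows, and what it needs beyond the basic notions of matroid theory.}
\label{tab:proofs}
\end{table}

\subsection{Further Related Work}

For ordinary BGT, height $2$ was obtained in~\cite{Gasieniec24} and, by a deadline-driven rule, in~\cite{Kuszmaul22}. Discrepancy less than $1$ is classical for rank one~\cite{Tijdeman80} and for uniform matroids~\cite{Baruah96}. For general matroids, Arndt, Moseley, and Pruhs~\cite{AMP26} build on~\cite{MMNS26} and give polynomial-time algorithms for height $2+\varepsilon$ and for discrepancy $33$; they define height after the cut. We know of no earlier proof of Theorem~\ref{thm:main} for the height before the cut.

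Although we need no topology, our technique comes from topological combinatorics. The parity count in Section~\ref{sec:parity} is the one behind Sperner's lemma, used as in the topological Hall theorem of Aharoni and Haxell~\cite{AH00} and its homological form due to Meshulam~\cite{Meshulam01}. Doubling the ground set is a standard device of transversal theory~\cite{Welsh76}. The induction in Section~\ref{sec:cycles} is the shedding-vertex argument of Provan and Billera~\cite{PB80}, in the nonpure form of Bj\"orner and Wachs~\cite{BW97}. The set systems to which we apply it are known to be shellable~\cite{VTV08,Woodroofe11}, and Lemma~\ref{lem:hall} could also be deduced from this fact and the theorem of Aharoni and Berger~\cite{AB06} on a matroid and a simplicial complex. What we add is the reduction of the scheduling problem to this setting (Lemma~\ref{lem:count}) and a presentation from first principles.

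The matroid on $E\times[T]$ in Section~\ref{sec:height} is taken from~\cite{MMNS26}. The admissible days in Section~\ref{sec:disc} are those of~\cite{Baruah96,MMNS26}. The exchange step there proves a case of Rado's theorem~\cite{Rado42}, with an extremal choice familiar from proofs of the matroid union theorem~\cite[Chapter~42]{Schrijver03}.

\subsection{Overview}

Section~\ref{sec:prelim} fixes the notation and explains the difference between the two heights. Section~\ref{sec:height} contains the complete proof of the main theorem. Section~\ref{sec:disc} treats discrepancy, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}
\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $[T]=\{1,\dots,T\}$. All ground sets are finite, and \emph{minimal} and \emph{maximal} refer to inclusion. A \emph{hitting set} of a family of sets is a set that meets each of its members. An \emph{interval} of a linearly ordered set is a nonempty set of consecutive elements.

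\paragraph{Matroids.}
A \emph{matroid} $(E,\I)$ is given by a nonempty downward-closed family $\I\subseteq 2^E$ of \emph{independent} sets such that, for each $X\subseteq E$, the maximal independent subsets of $X$ have a common size $r(X)$. In particular, an independent set can be augmented by an element of any larger one. Maximal independent sets are called \emph{bases}. Deletion, contraction, direct sums, and the addition of parallel copies all produce matroids.

\paragraph{Combinatorial Bamboo Garden Trimming.}
We follow~\cite{MMNS26}. An instance $(E,\I,g)$ has rational growth rates $g(e)=\sum_{I\in\I:\,e\in I}\lambda(I)$, where the coefficients $\lambda(I)\ge0$ sum to $1$. Hence $g(e)\le 1$, and for a matroid
\begin{equation}\label{eq:rank}
\sum_{e\in X}g(e)=\sum_{I\in\I}\lambda(I)\,|I\cap X|\le r(X)\qquad\text{for all }X\subseteq E.
\end{equation}
Bamboos with $g(e)=0$ never need to be cut, so we assume that all rates are positive.

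A \emph{schedule} is a sequence $\pi(1),\pi(2),\dots$ of subsets of $E$. It is \emph{valid} if all of them lie in $\I$. The height of $e$ on day $t$ is taken after the growth and before the cut of that day. Thus it equals $(t-s)g(e)$, where $s$ is the last day before $t$ with $e\in\pi(s)$, or $s=0$ if there is none. The \emph{height} $h(\pi)$ is the supremum of these values over all $e$ and $t$. If $A(\pi,e,t)$ denotes the number of cuts of $e$ on days $1,\dots,t$, the \emph{discrepancy} of $\pi$ is $d(\pi)=\sup_{e,t}|tg(e)-A(\pi,e,t)|$.

\subsection{Height Before and After the Cut}

Suppose that $d(\pi)<1$, and let $\gamma$ be the length of a longest run of days on which $e$ is not cut. Over this run, $tg(e)-A(\pi,e,t)$ increases by $\gamma g(e)$ and stays in $(-1,1)$. Hence $\gamma g(e)<2$, and this is the inequality proved in~\cite{MMNS26}, where $\gamma g(e)$ is identified with the maximum height of $e$. But $\gamma g(e)$ is only the maximum height at the end of a day. The bamboo grows once more before it is cut, and so it reaches $(\gamma+1)g(e)$.

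\begin{example}\label{ex:gap}
Take the $1$-uniform matroid on $\{e,f\}$ with $g(e)=5/7$ and $g(f)=2/7$, and let $\pi$ repeat the sequence $e,e,f,f,e,e,e$. For $t=1,\dots,7$, the values of $tg(f)-A(\pi,f,t)$ are
\[
\tfrac27,\quad \tfrac47,\quad -\tfrac17,\quad -\tfrac67,\quad -\tfrac47,\quad -\tfrac27,\quad 0,
\]
and the values for $e$ are their negatives. So $d(\pi)=6/7$, and $\pi$ is a possible outcome of the construction in~\cite{MMNS26}. Yet $e$ has height $15/7>2$ on day $5$.
\end{example}

\section{Height-2 Schedules on Matroids via Parity}
\label{sec:height}

We now prove the main theorem.

\begin{thm}\label{thm:main}
Every CBGT instance $(E,\I,g)$ in which $(E,\I)$ is a matroid has an infinite valid schedule $\pi$ with $h(\pi)<2$.
\end{thm}

Let $a(e)=\lceil 2/g(e)\rceil-1\ge1$, so that
\begin{equation}\label{eq:a}
a(e)\,g(e)<2\le(a(e)+1)\,g(e).
\end{equation}
Fix $T\in\N$ and order $U=E\times[T]$ bamboo by bamboo, and by day within each bamboo. Let $N$ be the matroid on $U$ that is the direct sum of one copy of $(E,\I)$ for each day. Its independent sets are the valid schedules of length $T$. Let $\W$ be the family of all \emph{windows} $\{e\}\times\{t,\dots,t+a(e)-1\}$ contained in $U$. These are intervals of $U$. For $S\subseteq U$, write $\W[S]=\{W\in\W\mid W\subseteq S\}$.

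We want an independent hitting set of $\W$. The first lemma says that minimal hitting sets are small.

\begin{lemma}\label{lem:count}
For every $S\subseteq U$, every minimal hitting set $H$ of $\W[S]$ has $|H|\le r_N(S)$.
\end{lemma}

\begin{proof}
By minimality, each $u\in H$ has a private window $W_u\subseteq S$ with $W_u\cap H=\{u\}$. An element of $H$ lies in exactly one of these windows. An element of $S\setminus H$ lies in at most two, namely those of the nearest elements of $H$ on its left and on its right. Let $S_e$ and $H_e$ be the parts of $S$ and $H$ in $\{e\}\times[T]$. Counting incidences gives $a(e)|H_e|\le 2|S_e|-|H_e|$, so $|H_e|\le g(e)|S_e|$ by~\eqref{eq:a}. Summing over $e$ and applying~\eqref{eq:rank} to each day, we get
\[
|H|\le\sum_{(e,t)\in S}g(e)\le r_N(S).\qedhere
\]
\end{proof}

The second lemma, proved in the next two subsections, says that this suffices.

\begin{lemma}\label{lem:hall}
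Let $N$ be any matroid on a linearly ordered set $U$, and let $\W$ be any family of intervals of $U$. Suppose that, for every $S\subseteq U$, every minimal hitting set of $\W[S]$ has at most $r_N(S)$ elements. Then $\W$ has an independent hitting set.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:count} and~\ref{lem:hall}, for every $T$ there is a valid schedule of length $T$ that cuts each $e$ at least once in any $a(e)$ consecutive days. There are finitely many such schedules of each length, and their prefixes have the same property. By K\H{o}nig's infinity lemma, some infinite valid schedule $\pi$ has this property too. Then $h(\pi)\le\max_{e\in E}a(e)g(e)<2$ by~\eqref{eq:a}.
\end{proof}

\subsection{Cycles in Mixed Systems}
\label{sec:cycles}

The cuts that we make must be independent, and the cuts that we omit must not contain an interval. We treat the two conditions together. Let $V$ be the disjoint union of a set $V_1$ carrying a matroid and a linearly ordered set $V_2$ carrying a family of \emph{forbidden} intervals. The associated \emph{mixed system} is
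\[
\K=\{F\subseteq V\mid F\cap V_1\text{ is independent and $F$ contains no forbidden interval}\}.
\]
For $v\in V$, the \emph{deletion} $\K\setminus v=\{F\in\K\mid v\notin F\}$ is a mixed system on $V\setminus\{v\}$. So is the \emph{contraction} $\K/v=\{F\setminus\{v\}\mid v\in F\in\K\}$, provided that $\{v\}\in\K$. Indeed, for $v\in V_1$ we delete or contract $v$ in the matroid. For $v\in V_2$ we discard the intervals containing $v$ or remove $v$ from them, respectively.

Identify each set $F\subseteq V$ with the monomial $\prod_{v\in F}v$, so that the empty set is $1$. A \emph{$k$-chain} of $\K$ is a formal sum, with coefficients modulo $2$, of $k$-element members of $\K$. Let $\partial$ be the linear map that sends $F$ to the sum of the sets $F\setminus\{v\}$ over $v\in F$. If $v$ does not occur in the chain $c$, then
\begin{equation}\label{eq:product}
\partial(vc)=c+v\,\partial c.
\end{equation}
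A $k$-chain $z$ with $\partial z=0$ is a \emph{$k$-cycle}.

\begin{lemma}\label{lem:fill}
Let $k\ge0$, and let $\K$ be a mixed system whose maximal members all have more than $k$ elements. Then every $k$-cycle $z$ of $\K$ equals $\partial c$ for some $(k+1)$-chain $c$ of $\K$.
\end{lemma}

\begin{proof}
For $k=0$, it suffices to note that $1=\partial v$ for any $\{v\}\in\K$. For $k\ge1$, we use induction on $|V|$. Given $v\in V$, write $z=z_0+vz_1$, where $v$ occurs in neither $z_0$ nor $z_1$. By~\eqref{eq:product}, the equation $\partial z=0$ means that $\partial z_0=z_1$ and $\partial z_1=0$. If $V\in\K$, we take any $v$ and $c=vz_0$.

Otherwise, we choose $v$ so that every maximal member $F$ of $\K\setminus v$ is maximal in $\K$:
\begin{itemize}
\item If $V_1$ is dependent, take $v\in V_1$ outside some basis. Then $F\cap V_1$ is a basis, so $v$ cannot be added to $F$.
\item If $V_1$ is independent, there is a forbidden interval. Take one, $W$, whose last element $v$ is as early as possible. Every forbidden interval that meets $W$ contains $v$. Hence $W\setminus\{v\}\subseteq F$ by maximality, and again $v$ cannot be added to $F$.
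\end{itemize}
Thus the maximal members of $\K\setminus v$ have more than $k$ elements.

If $z_1\ne0$, then $z_1$ is a $(k-1)$-cycle of $\K/v$, whose maximal members have more than $k-1$ elements. By induction, $z_1=\partial y$ for a $k$-chain $y$ of $\K/v$. If $z_1=0$, put $y=0$. Now $z_0+y$ is a $k$-cycle of $\K\setminus v$, so by induction $z_0+y=\partial x$ for a $(k+1)$-chain $x$ of $\K\setminus v$. The $(k+1)$-chain $c=x+vy$ of $\K$ satisfies $\partial c=(z_0+y)+(y+vz_1)=z$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hall}}
\label{sec:parity}

Let $\bar U=\{\bar u\mid u\in U\}$ be a disjoint copy of $U$. We call $u$ and $\bar u$ the two \emph{copies} of $u$; they stand for making and omitting the cut $u$. For $S\subseteq U$, consider the mixed system
\[
\K_S=\{B\cup\bar Z\mid B,Z\subseteq S,\ B\text{ is independent, and $Z$ contains no member of }\W\}.
\]
If $B\cup\bar Z$ is maximal in $\K_S$, then $|B|=r_N(S)$ and $S\setminus Z$ is a minimal hitting set of $\W[S]$. By hypothesis, $|S\setminus Z|\le|B|$. So all maximal members of $\K_S$ have at least $|S|$ elements.

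Starting from $c_\emptyset=1$, we construct for every $S\subseteq U$ an $|S|$-chain $c_S$ of $\K_S$ with
\begin{equation}\label{eq:chains}
\partial c_S=\sum_{u\in S}c_{S\setminus\{u\}}.
\end{equation}
Suppose that this has been done for all proper subsets of $S\neq\emptyset$. The right-hand side is then an $(|S|-1)$-chain of $\K_S$. It is a cycle, because applying $\partial$ produces each $c_{S\setminus\{u,w\}}$ twice. Lemma~\ref{lem:fill} therefore provides $c_S$.

Call a set \emph{$S$-complete} if it consists of exactly one copy of each element of $S$. Let $p_S(c)$ be the number of $S$-complete terms of a chain $c$, modulo $2$. Fix $u\in S$ and let $R=S\setminus\{u\}$. Suppose that an $|S|$-element set $F\subseteq S\cup\bar S$ has an $R$-complete subset, as every $S$-complete set does. The one remaining element of $F$ is either a copy of $u$ or a second copy of an element of $R$. In the first case, $F$ is $S$-complete and has exactly one $R$-complete subset. In the second case, $F$ is not $S$-complete and has exactly two. Hence
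\[
p_S(c_S)=p_R(\partial c_S)=p_R(c_R).
\]
The last equality follows from~\eqref{eq:chains}, since no copy of $w\in R$ occurs in $c_{S\setminus\{w\}}$.

By induction, $p_U(c_U)=p_\emptyset(c_\emptyset)=1$. So $\K_U$ has a $U$-complete member $B\cup\bar Z$. Here $B$ is independent, and $Z=U\setminus B$ contains no member of $\W$. Thus $B$ is an independent hitting set of $\W$.\qed

\section{Low-Discrepancy Schedules on Matroids via Exchange}
\label{sec:disc}

This section is not needed for Theorem~\ref{thm:main}. It gives a direct proof of the statement that the argument in~\cite{MMNS26} does establish.

\begin{thm}[\cite{MMNS26}]\label{thm:disc}
Every CBGT instance $(E,\I,g)$ in which $(E,\I)$ is a matroid has an infinite valid schedule $\pi$ with $d(\pi)<1$.
\end{thm}

\begin{proof}
Choose $T\in\N$ such that all $Tg(e)$ are integers. A \emph{job} is a pair $(e,i)$ with $i\in[Tg(e)]$. A \emph{slot} of this job is a triple $(e,i,t)$ with $t\in[T]$ such that the real intervals $(i-1,i]$ and $((t-1)g(e),tg(e)]$ meet. Call a set of slots independent if, on each day $t$, its slots belong to distinct bamboos that form a member of $\I$. This is a matroid, in which slots with the same bamboo and day are parallel. A \emph{plan} for a set $X$ of jobs is an independent set consisting of one slot of each job in $X$. We show by induction on $|X|$ that every $X$ has a plan.

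Let $Q_e$ be the set of days on which some job $(e,i)\in X$ has a slot. The intervals of length $g(e)$ belonging to these days cover the unit intervals of these jobs. Hence
\[
|X|\le\sum_{e\in E}g(e)|Q_e|=\sum_{I\in\I}\lambda(I)\sum_{e\in I}|Q_e|,
\]
so some $I\in\I$ has $\sum_{e\in I}|Q_e|\ge|X|$. Picking one slot for each $e\in I$ and $t\in Q_e$ shows that there are independent sets of exactly $|X|$ slots of jobs in $X$.

Let $D$ be such a set that serves (contains a slot of) as many jobs as possible, and suppose that it misses a job $j\in X$. Then $D$ has at least two slots of another job $j'$, and $X\setminus\{j'\}$ has a plan $P$ by induction. Among all these choices of $D,j,j',P$, take one with $|D\cap P|$ maximum. Let $p\in P$ be the slot of $j$. Augmenting $(D\cap P)\cup\{p\}$ from $D$ yields an independent set $D'=(D\setminus\{q\})\cup\{p\}$ with $q\in D\setminus P$. As $D'$ serves $j$ but cannot serve more jobs than $D$, the slot $q$ is the only slot of its job in $D$. So $D'$ serves as many jobs as $D$, still has two slots of $j'$ (and hence misses a job), and shares more slots with $P$. This contradiction shows that $D$ is a plan.

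A plan for all jobs gives a valid schedule $\pi$ of length $T$, with one cut for each job. The day $s$ of job $(e,i)$ satisfies $(s-1)g(e)<i<sg(e)+1$. Thus, for $t\in[T]$, the inequality $i\le\lfloor tg(e)\rfloor$ implies $s\le t$, which in turn implies $i\le\lceil tg(e)\rceil$. It follows that $\lfloor tg(e)\rfloor\le A(\pi,e,t)\le\lceil tg(e)\rceil$. In particular, $A(\pi,e,T)=Tg(e)$, so repeating $\pi$ forever keeps the discrepancy below $1$.
\end{proof}

\section{Open Problems}
\label{sec:open}

The proof of Theorem~\ref{thm:main} uses a chain for every subset of $E\times[T]$, so it gives no efficient algorithm. The question in~\cite{MMNS26} about a polynomial-time implementation remains open. In view of Example~\ref{ex:gap}, even the following weaker question is of interest.

\begin{problem}
Given an independence oracle for the matroid, can a schedule with $h(\pi)<2$ be implemented in pseudo-polynomial time per day?
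\end{problem}

For pairwise disjoint intervals, Lemma~\ref{lem:hall} is a form of Rado's theorem, and matroid intersection finds the hitting set.

\begin{problem}
Can the hitting set in Lemma~\ref{lem:hall} be found in polynomial time when the intervals overlap?
\end{problem}

\begin{thebibliography}{99}\small

\bibitem{AB06} R.~Aharoni and E.~Berger. The intersection of a matroid and a simplicial complex. \emph{Trans. Amer. Math. Soc.}, 358:4895--4917, 2006.

\bibitem{AH00} R.~Aharoni and P.~Haxell. Hall's theorem for hypergraphs. \emph{J. Graph Theory}, 35:83--88, 2000.

\bibitem{AMP26} S.~Arndt, B.~Moseley, and K.~Pruhs. An efficient algorithm for matroid cups. arXiv:2611.26602, 2026.

\bibitem{Baruah96} S.~K. Baruah, N.~K. Cohen, C.~G. Plaxton, and D.~A. Varvel. Proportionate progress: A notion of fairness in resource allocation. \emph{Algorithmica}, 15:600--625, 1996.

\bibitem{BW97} A.~Bj\"orner and M.~L. Wachs. Shellable nonpure complexes and posets.~II. \emph{Trans. Amer. Math. Soc.}, 349:3945--3975, 1997.

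\bibitem{Edmonds70} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{Gasieniec24} L.~G\k{a}sieniec, T.~Jurdzi\'nski, R.~Klasing, C.~Levcopoulos, A.~Lingas, J.~Min, and T.~Radzik. Perpetual maintenance of machines with different urgency requirements. \emph{J. Comput. Syst. Sci.}, 139:103476, 2024.

\bibitem{Kuszmaul22} J.~Kuszmaul. Bamboo trimming revisited: Simple algorithms can do well too. In \emph{Proc. SPAA}, 2022.

\bibitem{MMNS26} M.~Mendoza-Cadena, A.~Merino, M.~A. Nielsen, and K.~Schewior. Combinatorial perpetual scheduling: Existence and computation of low-height schedules. arXiv:2602.11826, 2026.

\bibitem{Meshulam01} R.~Meshulam. The clique complex and hypergraph matching. \emph{Combinatorica}, 21:89--94, 2001.

\bibitem{PB80} J.~S. Provan and L.~J. Billera. Decompositions of simplicial complexes related to diameters of convex polyhedra. \emph{Math. Oper. Res.}, 5:576--594, 1980.

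\bibitem{Rado42} R.~Rado. A theorem on independence relations. \emph{Quart. J. Math.}, 13:83--89, 1942.

\bibitem{Schrijver03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Tijdeman80} R.~Tijdeman. The chairman assignment problem. \emph{Discrete Math.}, 32:323--330, 1980.

\bibitem{VTV08} A.~Van Tuyl and R.~H. Villarreal. Shellable graphs and sequentially Cohen--Macaulay bipartite graphs. \emph{J. Combin. Theory Ser. A}, 115:799--814, 2008.

\bibitem{Welsh76} D.~J.~A. Welsh. \emph{Matroid Theory}. Academic Press, 1976.

\bibitem{Woodroofe11} R.~Woodroofe. Chordal and sequentially Cohen--Macaulay clutters. \emph{Electron. J. Combin.}, 18(1):P208, 2011.

\end{thebibliography}

\end{document}
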